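\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\defn}{\noindent{\bf Definition: }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{Siegel zeros of Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eisenstein series have Siegel zeros. For automorphic $L$-functions of degree
greater than one, such zeros have been excluded by arguments based on
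positivity. We prove that in large degree positivity is the only obstruction
that Euler products and functional equations provide. A pattern of zeros and
poles near $s=1$ occurs for a system of tempered Satake parameters, with
functional equations for all Dirichlet twists, if and only if no positivity
argument forbids it. In particular, a Siegel zero is compatible with the
expected poles and functional equations of all multiple Rankin--Selberg
products.

Mathematics Subject Classification: 11M20, 11M41, 11F66.
\end{abstract}

\section{Introduction}

In a family of $L$-functions whose conductor $N$ tends to infinity, one speaks
of Siegel zeros when there are real zeros $\beta$ with
$(1-\beta)\log N\to0$. A functional equation does not prevent them. Bateman
and Grosswald \cite{bg} showed that the Eisenstein series $E(x+iy,s)$ vanishes
near $s=1-3/(\pi y)$ when $y$ is large, and Hundley \cite{hu} found such zeros
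for Eisenstein series on general reductive groups. The zeta function of an
imaginary quadratic field is a finite sum of the functions $E(z,s)$, a fact
which Goldfeld \cite{go} used to study its Siegel zero. Unlike its summands,
it has an Euler product. Our subject is how much an Euler product can do.

Its classical use is through positivity. One multiplies several $L$-functions
so that the logarithm of the product has nonnegative coefficients. Such a
product cannot have more zeros than poles very near $1$. This excludes Siegel
zeros for cusp forms on $GL(2)$ and $GL(3)$ \cite{hl,hr,ba}, and Hoffstein and
Ramakrishnan \cite{hr} showed that it would do so on $GL(n)$, $n\geq2$, given
enough functoriality. The case of $GL(1)$ was recently settled by quite
different means \cite{o1,o2}. For $n\geq4$ the problem is open. The best
general result is Thorner's \cite{th} ineffective bound
$1-\beta\gg_\epsilon N^{-\epsilon}$, which holds for $L(s,\pi)$, and for
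$L(s,\pi\times\pi')$ with $\pi'$ fixed. It does not cover
$L(s,\pi\times\tilde\pi)$, which on $GL(2)$ is the case treated by Hoffstein
and Lockhart \cite{hl}. Work of Wattanawanichkul on the limits of positivity
arguments is announced in \cite{th}.

When positivity fails, one may hope that a better argument will extract more
from the same Euler products and functional equations. We prove that in large
degree no argument can. Whenever positivity does not rule out a Siegel zero,
there are Satake parameters for which the zero exists, and its distance to $1$
is a negative power of the conductor. These parameters are indexed by the
ordinary primes and satisfy the Ramanujan bound, and all their Dirichlet twists
have functional equations.

We do not settle the problem for cusp forms, and our parameters are not
expected to be automorphic. In particular, we do not provide them with
functional equations for twists by cusp forms of higher rank.

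The construction borrows several ideas. The use of random primes to show that
a classical zero-free region is optimal comes from the work of Diamond,
Montgomery and Vorhauer \cite{dmv} on Beurling systems. Functions of the form
$E+E^*$, with zeros on a line, go back to Hermite and Biehler; they are used
for Eisenstein series in \cite{ls} and for finite Euler products in
\cite{gon}. That Fourier identities become flexible when the free parameters
are sufficiently dense is a theme of \cite{kns}. Orders of vanishing are
treated as values of a virtual character, following Heilbronn, in \cite{st}.
Our one deep input is the zero-free half plane of \cite{o1}, stated below as
Fact \ref{qrh}.

\subsection{Notation}

Let $G$ be a compact connected Lie group. For a representation $r$ of $G$, let
$d_r$ be its dimension, $\psi_r$ its character and $\bar r$ its dual. Let
$\cR$ be a nonempty set of irreducible representations, closed under
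$r\mapsto\bar r$, with
$$D:=\min_{r\in\cR}d_r\geq4000.$$
We have not tried to lower this number. The letters $\chi,\chi'$ denote
primitive Dirichlet characters, the trivial one included. The conductor of
$\chi$ is $q_\chi$ and its parity is $\kappa_\chi\in\{0,1\}$. We write
$s=\sigma+it$ and $f^*(s)=\overline{f(1-\bar s)}$.

Let $q\geq3$ be an integer. A \emph{system of level $q$} is a sequence $(A_p)$
of elements of $G$, indexed by the primes. For $\sigma>1$ put
\begin{align*}
L(s,r\otimes\chi)&=\prod_{p\nmid q}\det\left(1-\chi(p)r(A_p)p^{-s}\right)^{-1},\\
\gamma(s,r\otimes\chi)&=\left((qq_\chi/\pi)^{s/2}\,
\Gamma\left(\tfrac{s+\kappa_\chi}{2}\right)\right)^{d_r},
\end{align*}
and $\Lambda=\gamma L$. We omit $\chi$ when it is trivial. The functional
equations under consideration are
\begin{equation}\label{fe}
\Lambda(s,r\otimes\chi)=\varepsilon_{r,\chi}\,
\Lambda(1-s,\bar r\otimes\bar\chi).
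\end{equation}
The root numbers are prescribed in advance. They may be any numbers of modulus
one with $\varepsilon_{\bar r,\bar\chi}=\overline{\varepsilon_{r,\chi}}$, and
with $\varepsilon_{r,\chi}=1$ when $(r,\chi)=(\bar r,\bar\chi)$. The $d_r$-th
power of the root number of $\chi$ is one choice.

Put
$$\delta=q^{-D/2000},\qquad\beta=1-\delta.$$
Given $e:\cR\to\Z$, let $e(r,\chi)$ be $e(r)$ if $\chi$ is trivial, and $0$
otherwise.

\medskip
\defn A system of level $q$ has \emph{type $e$} if, for all $r\in\cR$ and all
$\chi$, the function
$$\left((s-\beta)(s-\delta)\right)^{e(r,\chi)}\Lambda(s,r\otimes\chi)$$
is entire of order at most one, all its zeros lie on the lines
$\sigma=\frac1{16}$ and $\sigma=\frac{15}{16}$, and \eqref{fe} holds.
\medskip

Thus $e(r)=-1$ means that $\Lambda(s,r)$ is entire with a simple zero at
$\beta$, while $e(r)=1$ means that it has a simple pole there. We also need a
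much weaker notion, which involves no twists.

\medskip
\defn Let $\cR$ be finite. We say that $e$ \emph{occurs} if there are $c>0$
and a sequence of systems, with $q\to\infty$, having the following property.
For each $r\in\cR$ there is a product $R_r$ of a bounded number of factors
$(s-z)^{\pm1}$, with every $z=1+o(1/\log q)$ and with exponents adding up to
$e(r)$, such that $R_rR_r^*\Lambda(\cdot,r)$ is entire of order at most one
and has no zero in $|s-1|\leq c/\log q$. Moreover \eqref{fe} holds for trivial
$\chi$.

\subsection{Statement of Main Results}

\begin{thm}\label{main}
Let $\cR$ be finite and let $e:\cR\to\Z$. The following are equivalent.
\begin{description}
\item[A)] The pattern $e$ occurs.
\item[B)] If $c_0$ and the $c_r$ are real numbers such that
$c_0+\sum_rc_r\re\psi_r\geq0$ on $G$, then $c_0+\sum_rc_re(r)\geq0$.
\item[C)] For every sufficiently large $q$ there is a system of level $q$ and
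type $e$.
\end{description}
The systems in C) can be chosen so that $|L(1,r)|=\delta^{-e(r)+o(1)}$ as
$q\to\infty$.
\end{thm}

That A) implies B) is the classical positivity argument. The new statement is
that B) implies C). For suitable $e$ we can treat all representations at once.

\begin{thm}\label{all}
Let $n\geq4000$, and let $G$ be $SU(n)$ or, for $n$ even, the compact
symplectic group $USp(n)\subset SU(n)$. Let $\cR$ consist of all nontrivial
irreducible representations. Suppose that the characteristic polynomial of
$g_0\in G$ has integer coefficients and distinct roots, and put
$e(r)=\psi_r(g_0)$. Then for every sufficiently large $q$ there is a system of
level $q$ and type $e$. For each fixed $r$ it satisfies
$|L(1,r)|=\delta^{-e(r)+o(1)}$.
\end{thm}

Proofs of Siegel's type, such as that of \cite{th}, also use the convolution
of two different members of a family. The next theorem shows that these
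convolutions do not suffice to extend the Hoffstein--Lockhart bound to
$GL(n)$. Let $\St$ and $\Ad$ be the standard and adjoint representations.

\begin{thm}\label{family}
Let $n\geq4000$. There are primes $q_1<q_2<\cdots$ and systems $A^{(j)}$ in
$SU(n)$, of level $q_j$, with the following properties.
\begin{description}
\item[i)] The completed standard and adjoint $L$-functions of $A^{(j)}$, and
all their Dirichlet twists, are entire of order at most one and satisfy
\eqref{fe}.
\item[ii)] For $j\neq k$ the same holds for the system $(A^{(j)},A^{(k)})$, of
level $q_jq_k$, and the representations $\St\boxtimes\St$ and
$\St\boxtimes\overline{\St}$.
\item[iii)] The adjoint $L$-function of $A^{(j)}$ vanishes at
$1-q_j^{-n/2000}$, and its absolute value at $1$ is $q_j^{-n/2000+o(1)}$.
\end{description}
\end{thm}

\section{Basic Analytic Result}

We first show that a function which resembles a gamma factor in a right half
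plane acquires an exact functional equation after a small correction. In
section \ref{proofs} we absorb that correction into the Euler product by
moving the $A_p$. Moving them changes the correction, so the last step will be
a fixed point argument.

Fix $a=7/16$ and $\eta=1/200$, and let
$$\Omega=\{\sigma>\tfrac12+a-3\eta\}=\{\sigma>0.9225\},\qquad
\Sigma=\{\tfrac12+\eta<\sigma<\tfrac12+3\eta\}.$$

Let $f$ be holomorphic on $\Omega$, of polynomial growth in vertical strips.
For $s\in\Omega$ put
$$\cS f(s)=\int_{-\infty}^\infty\frac{f(s+iy)\,dy}{4a\cosh(\pi y/2a)}.$$
The kernel has mass $1/2$. If $s-a\in\Omega$, the residue theorem gives
\begin{equation}\label{shift}
\cS f(s-a)+\cS f(s+a)
=\frac1{4ai}\left(\int_{(\sigma+a)}-\int_{(\sigma-a)}\right)
\frac{f(w)\,dw}{\sin(\pi(w-s)/2a)}=f(s).
\end{equation}
Hence the formula $\cS f(s)=f(s+a)-\cS f(s+2a)$ continues $\cS f$ to
$\sigma>\frac12-3\eta$, and \eqref{shift} then holds throughout $\Omega$.

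Next let $b$ be holomorphic on $\Sigma$, with $|b(s)|\leq(1+|t|)^{-4}$. Define
$$h^\pm(s)=\pm\frac1{2\pi i}\int\frac{b(w)\,dw}{s-w},$$
where the path is a vertical line in $\Sigma$, to the left of $s$ for $h^+$
and to the right of $s$ for $h^-$. These functions are holomorphic for
$\sigma>\frac12+\eta$ and $\sigma<\frac12+3\eta$ respectively, and
$h^++h^-=b$ on $\Sigma$. Both are bounded by an absolute constant. Indeed, the
integrals bound $h^+$ for $\sigma\geq\frac12+2\eta$ and $h^-$ for
$\sigma\leq\frac12+2\eta$, and the relation $h^++h^-=b$ covers the rest. Put
$$h[b]=h^+-(h^-)^*.$$

\begin{lem}\label{basic}
Let $d\geq4000$, $0<\theta\leq\frac12$, and $\cL=\log(N(1+|t|))$. Let
$f=M+F$, where $M$ and $F$ are holomorphic on $\Omega$, of polynomial growth
in vertical strips, and
$$M'(s)=\tfrac d2\cL+O(d)\quad(s\in\Omega,\ \sigma\leq3),\qquad
F(s)=O(d\cL^{1-\theta})\quad(s\in\Omega).$$
Put $E=\exp(\cS f)$. If $N$ is large enough, in terms only of $\theta$ and the
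implied constants, the following hold.
\begin{description}
\item[i)] The function $b_f=\log(1+E^*/E)$ is holomorphic on $\Sigma$, and
$|b_f|\leq e^{-d\cL/1000}$ there.
\item[ii)] Let $h=h[b_f]$. The function
$$\Xi(s)=\exp\left(f(s)+h(s-a)+h(s+a)\right),\qquad\sigma>1,$$
extends to an entire function with $\Xi^*=\Xi$. Its zeros lie on the lines
$\sigma=\frac12\pm a$. For $-1\leq\sigma\leq2$ we have
$\log|\Xi(s)|\leq C_f(1+|t|)\log(2+|t|)$.
\end{description}
\end{lem}

\pf On $\Omega\cap\{\sigma\leq3\}$ the integral defining $\cS$ gives
$$(\cS M)'=\tfrac d4\cL+O(d),\qquad\cS F=O(d\cL^{1-\theta}).$$
By the formula for the continuation, the same estimates hold for
$\frac12-3\eta<\sigma\leq3$. On $\Sigma$ we therefore have
$$\log|E^*/E|=\re\cS f(1-\sigma+it)-\re\cS f(\sigma+it)
=-(2\sigma-1)\tfrac d4\cL+O(d\cL^{1-\theta}).$$
Since $2\sigma-1>1/100$, this is at most $-d\cL/500$ for large $N$, and i)
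follows.

Let $h^\pm$ be formed from $b_f$, and define
$$H=\begin{cases}
Ee^{h},&\sigma>\frac12+\eta,\\
(E+E^*)\exp\left(-h^--(h^-)^*\right),&|\sigma-\frac12|<3\eta,\\
(Ee^h)^*,&\sigma<\frac12-\eta.
\end{cases}$$
The first two formulas agree on $\Sigma$, because $E+E^*=Ee^{h^++h^-}$ there.
The second is invariant under $*$, so it also agrees with the third. Thus $H$
is entire and $H^*=H$. By \eqref{shift},
$$\Xi(s)=H(s-a)H(s+a).$$
This gives the continuation and the symmetry. It also gives the growth
estimate, since $h^\pm$ are bounded.

A zero of $H$ must satisfy $|\sigma-\frac12|\leq\eta$ and $|E|=|E^*|$. In that
strip Cauchy's inequality gives $(\cS F)'\ll d\cL^{1-\theta}$, so
$\re(\cS f)'>0$. Hence $|E|$ is strictly increasing in $\sigma$, and
$|E|=|E^*|$ forces $\sigma=\frac12$. \done

\subsection{Necessary Facts}

We need estimates for character sums over primes, for random Dirichlet series,
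and for characters of $G$. The first rests on the following theorem
\cite[Theorem 1.1]{o1}; see also \cite{liu}.

\begin{fact}\label{qrh}
No Dirichlet $L$-function, $\zeta(s)$ included, has a zero with $\sigma>7/8$.
\end{fact}

For a Dirichlet character $\xi$ modulo $k$, not necessarily primitive, let
$1_\xi$ be $1$ if $\xi$ is principal and $0$ otherwise. For $\re z>1$ put
$$P(z,\xi)=\sum_p\frac{\xi(p)\log p}{p^z}-\frac{1_\xi}{z-1},\qquad
Q(z,\xi)=\sum_p\frac{\xi(p)}{p^z}+1_\xi\log\left(1-\frac1z\right).$$

\begin{lem}\label{primes}
The functions $P$ and $Q$ continue holomorphically to $\re z>7/8$. There is an
absolute $\theta\in(0,\frac12]$ such that both are
$O\left((\log(3k(1+|\im z|)))^{1-\theta}\right)$ for $\re z\geq0.9$.
\end{lem}

\pf Let $\xi_1$ be the primitive character inducing $\xi$. For $\re z>7/8$,
the function $P$ differs from $-\frac{L'}{L}(z,\xi_1)-1_\xi/(z-1)$ by a
holomorphic function of size $O(\log3k)$. Fact \ref{qrh} and the partial
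fraction formula for $L'/L$ \cite[Chapters 15, 16]{da} give the continuation,
with the bound $O(\log(3k(1+|\im z|)))$ for $\re z\geq0.88$. Also $P\ll1$ for
$\re z\geq3/2$. Hadamard's three circles theorem, with center $2+it$ and radii
$0.5$, $1.1$ and $1.12$, gives the stated bound for $P$. Finally $Q$ is
bounded for $\re z\geq2$, and $Q'=-P-1_\xi/z$. \done

\begin{lem}\label{random}
Suppose we are given independent random data, one set for each prime. Let
$v_p\geq0$ and $x_1(p),x_2(p),\dots$ depend only on the data at $p$, and
suppose that
$$\E x_j(p)=0,\qquad|x_j(p)|\leq v_p,\qquad
\mathbb P(v_p>y)\leq Ky^{-2}\quad(y>0).$$
With positive probability, $\sum_pv_pp^{-1.01}\ll_K1$ and the following holds
for every $j$. The series $\sum_px_j(p)p^{-z}$ converges for $\re z>0.8$, and
for $\re z\geq0.9$ it and its derivative are
$$\ll_K\left(\log(3j(1+|\im z|))\right)^{1/2}.$$
\end{lem}

\pf Let $x_j'(p)$ be $x_j(p)1_{v_p\leq p^{1/4}}$ minus its mean, and put
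$v_p'=v_p1_{v_p>p^{1/4}}$. Then
$$|x_j(p)-x_j'(p)|\leq v_p'+\E v_p',\qquad\E v_p'\ll p^{-1/4},\qquad
|x_j'(p)|\leq2p^{1/4}.$$
Since $\sum_pp^{1/2-8/5}<\infty$, the series $D_j(z)=\sum_px_j'(p)p^{-z}$
almost surely converges at $z=0.8$, and hence for $\re z>0.8$. Hoeffding's
inequality gives an absolute $c>0$ with $\E\exp(c|D_j(z)|^2)\leq2$ in this
half plane. So the random variable
$$\sum_p\frac{v_p}{p^{1.01}}+\sum_p\frac{v_p'+\E v_p'}{p^{0.8}}
+\sum_j\frac1{j^2}\int_{0.8}^3\int_{-\infty}^\infty
e^{c|D_j(\sigma+it)|^2}\frac{dt\,d\sigma}{1+t^2}$$
has mean $O_K(1)$, and it is $O_K(1)$ with probability at least $1/2$. Take
such an outcome. The second sum bounds the contribution of $x_j-x_j'$. The
function $e^{c|D_j|^2}$ is subharmonic, so the mean value inequality on discs
of radius $0.04$ bounds it by $O(j^2(1+t^2))$ for $0.85\leq\sigma\leq2$. For
$\sigma\geq2$ we have $D_j\ll1$. Cauchy's inequality handles the derivative.
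\done

Fix an invariant inner product on the Lie algebra of $G$, and a maximal torus
$T$, written additively, with Weyl group $W$. For $\tau\in T$ let
$\Delta(\tau)=\prod_{\alpha>0}|2\sin(\alpha(\tau)/2)|$. Let $\lambda_r$ be the
highest weight of $r$, let $\varrho$ be half the sum of the positive roots,
and put $\ell_r=2+|\lambda_r+\varrho|$. Nontrivial irreducible characters are
eigenfunctions of the Laplacian, with eigenvalues
$C_r=|\lambda_r+\varrho|^2-|\varrho|^2\asymp\ell_r^2$. Thus, for the Haar
probability measure,
\begin{equation}\label{orth}
\int_G\nabla\psi_r\cdot\nabla\overline{\psi_{r'}}\,dg=C_r1_{r=r'}.
\end{equation}
Along $T$ the gradient of a class function is tangent to $T$ and
$W$-equivariant. Writing $\|\cdot\|$ for the $C^1$ norm on $T$, we have
$\|\nabla\psi_r/C_r\|\ll d_r$.

\begin{lem}\label{weyl}
Let $r$ be irreducible, let $V$ be a $W$-equivariant $C^1$ vector field on
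$T$, and suppose $\Delta(\tau)\neq0$. Then
$$\psi_r(\tau)\ll\frac1{\Delta(\tau)},\qquad
\nabla\psi_r(\tau)\cdot V(\tau)\ll\frac{\ell_r\|V\|}{\Delta(\tau)},$$
and if $\|V\|$ is small enough,
$$\psi_r(\tau+V(\tau))=\psi_r(\tau)+\nabla\psi_r(\tau)\cdot V(\tau)
+O\left(\frac{\ell_r^2\|V\|^2}{\Delta(\tau)}\right).$$
The constants depend only on $G$ and the inner product.
\end{lem}

\pf By scaling, we may assume throughout that $\|V\|$ is small. The reflection
in a root $\alpha$ fixes the wall $\{\alpha\in2\pi\Z\}$ pointwise, so
$\alpha(V)$ vanishes on it. Hence
$\alpha(V(\tau))\ll\|V\|\,|\sin(\alpha(\tau)/2)|$. Lift $\tau$ to the Lie
algebra, and for $0\leq x\leq1$ put
$y_\alpha(x)=\sin(\alpha(\tau+xV(\tau))/2)$. Then
$|y_\alpha(x)|\asymp|y_\alpha(0)|$ and
$y_\alpha^{(j)}(x)\ll\|V\|^j|y_\alpha(0)|$ for $j=1,2$. By the Weyl character
formula, $\psi_r(\tau+xV(\tau))$ is a signed sum of $|W|$ exponentials in $x$,
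with frequencies $O(\ell_r\|V\|)$, divided by
$\prod_{\alpha>0}2iy_\alpha(x)$. Its $j$-th derivative is therefore
$O((\ell_r\|V\|)^j/\Delta(\tau))$ for $j=0,1,2$. \done

\section{Proofs}\label{proofs}

\subsection{The Construction}\label{construction}

\begin{prop}\label{build}
Suppose that $\ell_r^2\ll d_r$ for $r\in\cR$. Let $\mu$ be a probability
measure on $G$, on whose support the $\psi_r$, $r\in\cR$, are uniformly
bounded. Suppose that $e(r)=\int\psi_r\,d\mu$ is an integer for every
$r\in\cR$. Then for all large $q$ there is a system of level $q$ and type $e$,
with $|L(1,r)|=\delta^{-e(r)+o(1)}$ for each fixed $r$.
\end{prop}

\pf Implied constants depend only on $G$, $\cR$ and $\mu$. For
$\iota=(r,\chi)$ write $\bar\iota=(\bar r,\bar\chi)$, $e_\iota=e(r,\chi)$ and
$\cL=\log(qq_\chi(1+|t|))$. We take $\theta$ from Lemma \ref{primes}.

\medskip
\noindent{\bf Step 1: the space of corrections.}
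Let $\cK$ be the set of families $b=(b_\iota)$ of holomorphic functions on
$\Sigma$ such that
$$|b_\iota(s)|\leq e^{-d_r\cL/1000},\qquad
b_{\bar\iota}(\bar s)=\overline{b_\iota(s)}.$$
Give it the topology of locally uniform convergence in each coordinate. It is
a nonempty convex subset of a Fr\'echet space, and it is compact by the
theorems of Montel and Tychonoff.

The number of $r\in\cR$ with $d_r\leq x$ grows at most polynomially, because
$\ell_r^2\ll d_r$. There are at most $k$ characters of conductor $k$, and
$d_r/1000\geq4$. So, uniformly for $b\in\cK$,
\begin{equation}\label{master}
\sum_{r,\chi}d_r^2q_\chi\int_{-\infty}^\infty(1+|y|)\,
|b_{r,\chi}(0.51+iy)|\,dy\ll\sum_rd_r^2q^{-d_r/1000}\ll\delta^2.
\end{equation}
Define
$$c_r(p)=\log p\sum_\chi\frac{\bar\chi(p)}{2\pi i}
\int_{(0.51)}b_{r,\chi}(w)\,p^{w+a-1}\,dw,$$
$$V_p=\frac1{1-p^{-\delta}}\sum_{r\in\cR}c_r(p)\,
\frac{\nabla\overline{\psi_r}}{C_r}.$$
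Since $c_{\bar r}(p)=\overline{c_r(p)}$, the field $V_p$ on $T$ is real. It is
also equivariant. We have $1-p^{-\delta}\gg\delta$ and $\re(w+a-1)=-0.0525$,
so \eqref{master} gives
\begin{equation}\label{small}
\|V_p\|\ll\delta p^{-1/20}.
\end{equation}

\medskip
\noindent{\bf Step 2: a random system.}
For each $p$ choose, all independently, an element $g_p$ with law $\mu$, a
point $\tau_p\in T$ with law $\Delta(\tau)^2d\tau/|W|$, and a number
$\omega_p\in\{0,1\}$ which is $0$ with probability $p^{-\delta}$. Let
$B_p=g_p$ if $\omega_p=0$, and $B_p=\tau_p$ if $\omega_p=1$. Put
$$X_r(p)=\psi_r(B_p)-e(r)p^{-\delta},\qquad
Y_{r,r'}(p)=\frac{\omega_p}{1-p^{-\delta}}\,
\frac{\nabla\psi_r\cdot\nabla\overline{\psi_{r'}}}{C_{r'}}(\tau_p)-1_{r=r'}.$$
These have mean zero, by the Weyl integration formula and \eqref{orth}. Let
$v_p=1/\Delta(\tau_p)$. Then $v_p\gg1$ and $\mathbb P(v_p>y)\leq y^{-2}$. The
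hypothesis on $\mu$, and Lemma \ref{weyl} applied to the real and imaginary
parts of $\nabla\overline{\psi_{r'}}$, give
$$X_r(p)\ll v_p,\qquad Y_{r,r'}(p)\ll\delta^{-1}\ell_rd_{r'}v_p.$$

We apply Lemma \ref{random} to a small constant multiple of each of the
sequences
$$X_r(p)\chi(p),\qquad
\frac{\delta}{\ell_rd_{r'}}\,Y_{r,r'}(p)\,\chi(p)\overline{\chi'(p)}.$$
List them in increasing order of $d_rq_\chi$ or $d_rd_{r'}q_\chi q_{\chi'}$
respectively. The index $j$ is then bounded by a fixed power of that quantity.
Fix an outcome for which the conclusion of the lemma holds. This choice does
not involve $b$.

For $b\in\cK$ define a system by
$$A_p=g_p\quad\mbox{if }\omega_p=0,\qquad\quad
A_p=\tau_p+V_p(\tau_p)\quad\mbox{if }\omega_p=1.$$
For large $q$, Lemma \ref{weyl} and \eqref{small} yield
\begin{equation}\label{expand}
\psi_r(A_p)=e(r)p^{-\delta}+X_r(p)+c_r(p)
+\sum_{r'}c_{r'}(p)Y_{r,r'}(p)+O(d_rv_pp^{-1/10}).
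\end{equation}

\medskip
\noindent{\bf Step 3: the Euler product contains the correction.}
Let $h_\iota^\pm$ and $h_\iota=h[b_\iota]$ be formed from $b_\iota$. For
$\sigma>1$ put
\begin{equation}\label{defF}
F_\iota(s)=\log L(s,r\otimes\chi)
+e_\iota\log\left(1-\tfrac\beta s\right)
+e_\iota\log\left(1-\tfrac\delta s\right)-h_\iota(s-a)-h_\iota(s+a).
\end{equation}
Call a function \emph{negligible} if it continues holomorphically to $\Omega$
and is $O(d_r\cL^{1-\theta})$ there, uniformly in $b$, $\iota$ and $q$. We
claim that $F_\iota$ is negligible.

The functions $h_\iota(s+a)$, $(h_\iota^-)^*(s-a)$ and
$e_\iota\log(1\pm\delta/s)$ are negligible. So are the contributions of the
higher prime powers, and of the primes dividing $q$, since
$\sum_{p\mid q}p^{-0.9}\ll(\log q)^{1/2}$. It remains to consider
$$\sum_p\psi_r(A_p)\chi(p)p^{-s}+e_\iota\log(1-\beta/s)-h_\iota^+(s-a).$$
We insert the five terms of \eqref{expand} in turn. All the rearrangements
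below are absolutely convergent for $\sigma>1$.

The first term, together with $e_\iota\log(1-\beta/s)$, gives
$$e(r)Q(s+\delta,\chi)+e_\iota\log(1+\delta/s),$$
which is negligible by Lemma \ref{primes}. The second term gives a function
which is holomorphic and $O((\cL\log d_r)^{1/2})$ on $\Omega$, by Step 2.

For the third term put $z=s+1-a-w$. If $s\in\Omega$ and $\re w=0.51$, then
$\re z>0.975$. The character $\chi\overline{\chi'}$ is principal only when
$\chi'=\chi$, and
$$\frac1{2\pi i}\int_{(0.51)}\frac{b_\iota(w)\,dw}{z-1}=h_\iota^+(s-a)
\qquad(\sigma>1).$$
Therefore
$$\sum_pc_r(p)\chi(p)p^{-s}-h_\iota^+(s-a)
=\sum_{\chi'}\frac1{2\pi i}\int_{(0.51)}
b_{r,\chi'}(w)P(z,\chi\overline{\chi'})\,dw.$$
By Lemma \ref{primes},
$P(z,\chi\overline{\chi'})\ll\cL^{1-\theta}q_{\chi'}(1+|\im w|)$. So the right
side is negligible by \eqref{master}.

The fourth term gives
$$\sum_{r',\chi'}\frac1{2\pi i}\int_{(0.51)}b_{r',\chi'}(w)
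\sum_p\frac{Y_{r,r'}(p)\chi(p)\overline{\chi'(p)}\log p}{p^z}\,dw.$$
By Step 2 the inner sum is holomorphic for $s\in\Omega$. Since
$\ell_r(\log d_r)^{1/2}\ll d_r$, it is
$$\ll\delta^{-1}d_r\cL^{1/2}\cdot d_{r'}^2q_{\chi'}(1+|\im w|).$$
This term too is negligible by \eqref{master}. The fifth term gives a series
bounded on $\Omega$ by $O(d_r\sum_pv_pp^{-1.02})=O(d_r)$. This proves the
claim.

\medskip
\noindent{\bf Step 4: the fixed point.}
Choose real numbers $\phi_\iota$ with $e^{-2i\phi_\iota}=\varepsilon_\iota$
and $\phi_{\bar\iota}=-\phi_\iota$. Our conditions on the root numbers allow
this. Put
$$M_\iota(s)=\log\gamma(s,r\otimes\chi)+2e_\iota\log s+i\phi_\iota,\qquad
f_\iota=M_\iota+F_\iota.$$
By Stirling's formula and Step 3, Lemma \ref{basic} applies to every $f_\iota$,
with $d=d_r$ and $N=qq_\chi$, once $q$ is large. Also
$f_{\bar\iota}(\bar s)=\overline{f_\iota(s)}$. Part i) of the lemma now shows
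that
$$\Phi:b\longmapsto(b_{f_\iota})_\iota$$
maps $\cK$ to itself.

The map $\Phi$ is continuous. Indeed, along a convergent sequence in $\cK$,
dominated convergence shows that each $A_p$ converges, and then that each
$F_\iota$ converges for $\sigma>1$. By Step 3 and Vitali's theorem, $F_\iota$
converges locally uniformly on $\Omega$. By dominated convergence again, each
$\cS f_\iota$, and hence each $b_{f_\iota}$, converges locally uniformly to
the required limit.

The Schauder--Tychonoff theorem provides $b\in\cK$ with $\Phi(b)=b$. For the
corresponding system, $h[b_{f_\iota}]=h_\iota$. By \eqref{defF}, the function
in part ii) of Lemma \ref{basic} is then
$$\Xi(s)=e^{i\phi_\iota}\left((s-\beta)(s-\delta)\right)^{e_\iota}
\Lambda(s,r\otimes\chi).$$
So this function is entire, with its zeros on $\sigma=\frac1{16}$ and
$\sigma=\frac{15}{16}$, and the identity $\Xi^*=\Xi$ is \eqref{fe}. It has
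order at most one: use the lemma for $-1\leq\sigma\leq2$, Stirling's formula
for $\sigma\geq2$, and the symmetry for $\sigma\leq-1$. Finally, letting
$s\to1$ in \eqref{defF} gives
$$\log|L(1,r)|=-e(r)\log\delta+O(d_r(\log q)^{1-\theta}).$$
\done

\subsection{Proof of Theorem \ref{main}}

That C) implies A) is seen by taking $R_r=(s-\beta)^{e(r)}$.

Assume B). The convex hull of $\{(\re\psi_r(g))_{r\in\cR}:g\in G\}$ is
compact, and B) says that no hyperplane separates $(e(r))_r$ from it. So there
is a probability measure $\mu$ with $\int\re\psi_r\,d\mu=e(r)$ for all
$r\in\cR$. After averaging $\mu$ with its image under $g\mapsto g^{-1}$, we
have $\int\psi_r\,d\mu=e(r)$. The other hypotheses of Proposition \ref{build}
are automatic for finite $\cR$. This gives C) and the estimate for $L(1,r)$.

Assume A), and let $\rho$ run over the zeros of
$\Xi=R_rR_r^*\Lambda(\cdot,r)$. They lie in $0\leq\re\rho\leq1$. Hadamard's
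factorization and \eqref{fe} give
$\re\frac{\Xi'}{\Xi}(s)=\sum_\rho\re\frac1{s-\rho}$. Put
$\sigma_x=1+x/\log q$, with $0<x\leq1$ fixed. Then
$$-\re\frac{L'}{L}(\sigma_x,r)=(e(r)+o(1))\frac{\log q}{x}+O(\log q)
-\sum_\rho\re\frac1{\sigma_x-\rho}.$$
For $x=1$ the Euler product shows that the left side is $O(\log q)$. Hence
\begin{equation}\label{count}
\sum_\rho\re\frac1{\sigma_1-\rho}\ll\log q.
\end{equation}
Since $|1-\rho|\geq c/\log q$, we have
$0\leq\re\frac1{\sigma_x-\rho}\leq(1+c^{-1})^2\re\frac1{\sigma_1-\rho}$. It
follows that
$$\frac{x}{\log q}\sum_{p\nmid q}\sum_{k\geq1}
\frac{\re\psi_r(A_p^k)\log p}{p^{k\sigma_x}}=e(r)+O(x)+o(1).$$
With $\re\psi_r$ replaced by $1$, the same expression is $1+O(x)+o(1)$. Now
form the combination in B), which is nonnegative term by term. Letting
$q\to\infty$ and then $x\to0$ proves B). \done

\subsection{Proof of Theorem \ref{all}}

We check the hypotheses of Proposition \ref{build} for the unit mass at $g_0$.
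Here $D=n$. Every simple coroot appears in at least two positive coroots, so
the Weyl dimension formula gives $d_r\gg\ell_r^2$. The representation ring of
$G$ is generated by the exterior powers of $\St$, so every $\psi_r(g_0)$ is an
integer. The element $g_0$ is regular, so these integers are bounded by Lemma
\ref{weyl}. \done

\subsection{Proof of Theorem \ref{family}}

Choose primes $q_j$ with $q_1$ large and $\sum1/q_j\leq1$. We run the
construction of section \ref{construction} on the product of countably many
copies of $SU(n)$. Let $\cR$ consist of $\St$, $\overline{\St}$ and $\Ad$ on
each factor, together with the four tensor products of $\St$ or
$\overline{\St}$ on each pair of factors. Let $J(r)$ be the set of one or two
factors on which $r$ is nontrivial. For the representation $r$, replace $q$
and $\delta$ by
$$q_r=\prod_{j\in J(r)}q_j,\qquad\delta_r=\prod_{j\in J(r)}\delta_j,
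\qquad\mbox{where }\delta_j=q_j^{-n/2000}.$$
Define $\cK$ and $c_r(p)$ as before. Since $d_r\geq n\geq4000$, in place of
\eqref{master} we have
\begin{equation}\label{master2}
\sum_{r,\chi}\frac{q_rq_\chi}{\delta_r}\int_{-\infty}^\infty(1+|y|)\,
|b_{r,\chi}(0.51+iy)|\,dy\ll\sum_rq_r\delta_r\leq\sum_r\frac1{q_r}\ll1.
\end{equation}

Let $g_0\in T$ have characteristic polynomial $x^n+(-1)^n$, so that its trace
is $0$. Make the random choices of Step 2 independently on each factor, using
$\delta_j$ and the unit mass at $g_0$. This gives numbers $\omega_{p,j}$ and a
point $B_p$ in the product of the tori. The mean of $\psi_r(B_p)$ is
$e(r)p^{-\delta_r}$, where $e(r)=-1$ for the adjoint representations and
$e(r)=0$ otherwise. Put
$$U_{r}(p)=\frac{\nabla\overline{\psi_r}(B_p)}{C_r}
\prod_{j\in J(r)}\frac{\omega_{p,j}}{1-p^{-\delta_j}},$$
$$A_p=B_p+\sum_rc_r(p)U_r(p),\qquad
Y_{r,r'}(p)=\nabla\psi_r(B_p)\cdot U_{r'}(p)-1_{r=r'}.$$
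The variable $Y_{r,r'}(p)$ again has mean zero. To see this, average first
over the factors in $J(r')$. By orthogonality, the first term averages to zero
unless $r=r'$, when it averages to $1$, or $r$ is the product of $r'$ with
$\St$ or $\overline{\St}$ on one further factor. In the last case what remains
is the trace on that factor, or its conjugate, and this has mean zero.

The $d_r$, and the derivatives of the $\psi_r$ up to order two, are now
uniformly bounded. So $X_r(p)\ll1$ and $Y_{r,r'}(p)\ll\delta_{r'}^{-1}$, and
we may take $v_p=1$. By \eqref{master2}, each coordinate of $A_p-B_p$ is
$O(p^{-1/20})$, so Taylor's theorem gives \eqref{expand} without Lemma
\ref{weyl}. In applying Lemma \ref{random} we order the sequences by
$q_rq_\chi$ or $q_rq_{r'}q_\chi q_{\chi'}$. The second term in Step 3 is then
$O(\cL^{1/2})$, and the inner sum in the fourth term is
$$\ll\cL^{1/2}\,\delta_{r'}^{-1}q_{r'}q_{\chi'}(1+|\im w|).$$
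Thus Step 3 holds with \eqref{master2} in place of \eqref{master}, and with
constants depending only on $n$. Since every $q_r\geq q_1$, Step 4 applies
unchanged. As $e(r)\leq0$ for all $r$, the completed $L$-functions are entire,
and i)--iii) follow. \done

\section{Examples}

We describe what the theorems say about standard and Rankin--Selberg
$L$-functions. Throughout, $n\geq4000$, and $N=q^n$ is the conductor of
$L(s,\St)$, so that $\beta=1-N^{-1/2000}$. The $L$-function of a reducible
representation is the product of those of its constituents. A trivial
constituent contributes a Dirichlet $L$-function, with its own functional
equation.

\subsection{Example One: $USp(n)$}

Let $n$ be even, and apply Theorem \ref{all} to an element $g_0$ with
characteristic polynomial $1+x+\dots+x^n$. Both $g_0$ and $g_0^2$ have trace
$-1$. Writing $\wedge^2\St=1\oplus\wedge_0^2$, we find
$$e(\St)=-1,\qquad e(\mathrm{Sym}^2\St)=e(\wedge_0^2)=0.$$
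So $L(s,\St)$ is entire, it vanishes at $\beta$, and
$|L(1,\St)|=N^{-1/2000+o(1)}$. Its symmetric and exterior squares have exactly
the poles expected for a cusp form of symplectic type.

The same is true of every multiple Rankin--Selberg product. Let $m_k$ be the
multiplicity of the trivial representation in $\St^{\otimes k}$. Then
$L(s,\St^{\otimes k})$ has a pole of order $m_k$ at $s=1$, and at $\beta$ it
vanishes to order $m_k-(-1)^k\geq0$. It has no pole other than $s=1$, and its
nontrivial Dirichlet twists are entire.

The defect appears only in certain irreducible constituents, whose
$L$-functions have a pole at $\beta$. This must already happen for $k=3$.
Suppose that along some sequence of systems, $\Lambda(s,r)$ is entire of order
at most one and satisfies \eqref{fe} for every nontrivial constituent $r$ of
$\St^{\otimes k}$, $k\leq3$. The proof of \eqref{count}, with $R_r=1$, shows
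that each has $O(1)$ zeros $\rho$ within $1/\log q$ of $1$. Pass to a
subsequence on which the numbers $(\rho-1)\log q$ converge, and collect those
with limit $0$. We obtain a pattern $e\leq0$ which occurs. The nonnegative
function $(1+\psi_\St)^2(n+\psi_\St)$ is the character of a representation
containing the trivial one $2n+2$ times and $\St$ exactly $2n+4$ times. By B),
$$2n+2+(2n+4)e(\St)\geq0,$$
so $e(\St)=0$. Thus holomorphy of the irreducible constituents up to the third
tensor power excludes a Siegel zero, by an argument of the kind used in
\cite{hl,hr}. Holomorphy up to the second power does not exclude it by any
argument.

\subsection{Example Two: $SU(n)$}

Apply Theorem \ref{all} to an element with characteristic polynomial
$x^n+(-1)^n$. Then $e(\Ad)=-1$, while $e$ vanishes on $\mathrm{Sym}^k\St$ and
$\wedge^k\St$ for $0<k<n$. All of these $L$-functions are entire. The product
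$L(s,\St\otimes\overline{\St})$ has nonnegative coefficients, a simple pole at
$1$ with residue $N^{-1/2000+o(1)}$, and a zero at $\beta$. Theorem
\ref{family} shows that such zeros can be present throughout an infinite
family in which every pair has a Rankin--Selberg convolution.

Finally let $n$ be even, let $G=SU(n)\times SU(n)$, and let $e(r)$ be the mean
of $\psi_r(g,-g)$ over $g\in SU(n)$. These means are integers, and they
satisfy B) for every finite $\cR$. We have $e(r)=0$ whenever $r$ is nontrivial
on only one factor, and
$$e(\St\boxtimes\St)=0,\qquad e(\St\boxtimes\overline{\St})=-1.$$
Theorem \ref{main} therefore produces two systems whose Rankin--Selberg
convolution vanishes at $\beta$, although any prescribed finite set of their
individual $L$-functions has no zero with $\sigma>15/16$. So the standard
zero-free region for a general convolution $L(s,\pi\times\pi')$ is not a
consequence of these Euler products and functional equations.

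\begin{thebibliography}{99}

\bibitem{ba} W. D. Banks, Twisted symmetric-square $L$-functions and the
nonexistence of Siegel zeros on $GL(3)$, Duke Math. J. 87 (1997).

\bibitem{bg} P. T. Bateman and E. Grosswald, On Epstein's zeta function, Acta
Arith. 9 (1964).

\bibitem{da} H. Davenport, \emph{Multiplicative Number Theory}, 2nd ed.,
Springer, 1980.

\bibitem{dmv} H. G. Diamond, H. L. Montgomery and U. M. A. Vorhauer, Beurling
primes with large oscillation, Math. Ann. 334 (2006).

\bibitem{go} D. Goldfeld, An asymptotic formula relating the Siegel zero and
the class number of quadratic fields, Ann. Scuola Norm. Sup. Pisa (4) 2
(1975).

\bibitem{gon} S. M. Gonek, Finite Euler products and the Riemann hypothesis,
Trans. Amer. Math. Soc. 364 (2012).

\bibitem{hl} J. Hoffstein and P. Lockhart, Coefficients of Maass forms and the
Siegel zero, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann.
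of Math. 140 (1994).

\bibitem{hr} J. Hoffstein and D. Ramakrishnan, Siegel zeros and cusp forms,
Internat. Math. Res. Notices (1995).

\bibitem{hu} J. Hundley, Siegel zeros of Eisenstein series, arXiv preprint,
December 2005.

\bibitem{kns} A. Kulikov, F. Nazarov and M. Sodin, Fourier uniqueness and
non-uniqueness pairs, arXiv:2306.14013.

\bibitem{ls} J. C. Lagarias and M. Suzuki, The Riemann hypothesis for certain
integrals of Eisenstein series, J. Number Theory 118 (2006).

\bibitem{liu} B. Liu, Zero-free half-planes for Hecke $L$-functions over
number fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.

\bibitem{o1} OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane
$\re s>7/8$, preprint, September 30, 2026, github.com/openai/math.

\bibitem{o2} OpenAI, Uniform exclusion of Landau--Siegel zeros, preprint,
October 1, 2026, github.com/openai/math.

\bibitem{st} H. M. Stark, Some effective cases of the Brauer--Siegel theorem,
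Invent. Math. 23 (1974).

\bibitem{th} J. Thorner, Power sums and Siegel-type zero-free regions for
$L$-functions, arXiv:2608.12257.

\end{thebibliography}

\end{document}
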